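\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\calC{\mathcal{C}}
\def\calD{\mathcal{D}}
\def\calG{\mathcal{G}}
\def\calU{\mathcal{U}}
\def\calV{\mathcal{V}}
\def\calW{\mathcal{W}}
\def\calX{\mathcal{X}}
\def\C{\mathrm{C}}
\def\dd{\mathrm{d}}
\def\ee{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of the non-autonomous product formula]{A direct proof of the product formula for non-autonomous evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the product formula of B\'atkai, Csom\'os, Farkas and Nickel for non-autonomous Cauchy problems. It consists of one telescoping sum along an approximate solution and uses no approximation theorem for semigroups. The continuity assumption on the resolvents turns out to be superfluous, and other splittings are covered by the same argument. An example shows that the generation property under which the formula was proved cannot be replaced by classical well-posedness.
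\end{abstract}
\maketitle

\section{Introduction}

A splitting method approximates the solution of a differential equation by advancing its parts in turn. For the problem
\begin{equation}\label{NCP}\tag{NCP}
\begin{cases}
u'(t)=(A(t)+B(t))u(t), & t\ge s,\\
u(s)=x
\end{cases}
\end{equation}
in a Banach space $X$, the simplest such method freezes the coefficients on each of $n$ subintervals of $[s,t]$. With $F_h(r):=\ee^{hB(r)}\ee^{hA(r)}$, it produces the operators
\begin{equation}\label{eq:P}
P_n(t,s):=F_h(s+(n-1)h)\cdots F_h(s+h)F_h(s),\qquad h=\tfrac{t-s}{n}.
\end{equation}
B\'atkai, Csom\'os, Farkas and Nickel \cite[Theorem 2.2]{BCFN} proved that these converge strongly to the solution operators of \eqref{NCP}, without any assumption of parabolic or hyperbolic type. For the case $B\equiv0$ see Kato \cite{Kato} and Nickel \cite{Nickel00}. Related formulas are due to Faris \cite{Faris}, Vuillermot, Wreszinski and Zagrebnov \cite{VWZ}, and Vuillermot \cite{Vuillermot}.

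The proof in \cite{BCFN} first uses the Trotter--Kato theorem to construct two multiplication semigroups on $\C_0(\RR;X)$. It then applies Chernoff's theorem \cite{Chernoff} to these and the translation semigroup, and finally returns to $X$. A more elementary tool is the telescoping sum along an exact solution, familiar from Lax and Richtmyer \cite{LR} and Nelson \cite{Nelson}. Shamarova \cite{Shamarova} uses it for evolution families, and hers is the argument closest to ours. It needs consistency of the scheme uniformly along exact solutions, which she assumes and which is not among the hypotheses of \cite{BCFN}.

The purpose of this note is to show that a telescoping sum suffices all the same. We take it along an \emph{approximate} solution. The hypotheses provide a core for the generator of the evolution semigroup, and the elements of this core are paths in $X$ along which the scheme is uniformly consistent. It only remains to pick one that nearly solves \eqref{NCP}. We do so by approximating a cut-off orbit, a standard test function for evolution semigroups (see Nickel \cite{Nickel97} or Chicone and Latushkin \cite{CL}). Beyond the definitions, the proof needs only the identity $\ee^{hA}y-y=\int_0^h\ee^{\tau A}Ay\,\dd\tau$ for $y\in D(A)$ and a compactness argument.

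One hypothesis deserves comment. Between Assumption 2.1 and Theorem 2.2 of \cite{BCFN} it is stated that the closure of $-\frac{\dd}{\dd s}+A(\cdot)+B(\cdot)$ generates the evolution semigroup, and the proof there relies on this. We use it as well. In \cite{BCFN} it is treated as a consequence of classical well-posedness, and the restatement \cite[Theorem 1.1]{BCF} omits it. We show that the formula is false without it, so it has to be counted among the assumptions.

Section \ref{sec:product} contains the proof, Section \ref{sec:general} treats other splittings, and Section \ref{sec:example} gives the counterexample. Statement numbers in \cite{BCFN} refer to the arXiv version.

\subsection*{Evolution families and evolution semigroups}
We recall the terminology; see Engel and Nagel \cite[Section VI.9]{EN}. An \textbf{evolution family} is a strongly continuous, exponentially bounded family $(W(t,s))_{t\ge s}$ of bounded operators on $X$ with $W(s,s)=I$ and $W(t,r)W(r,s)=W(t,s)$. Its \textbf{evolution semigroup} is the $C_0$-semigroup
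\[
(\calW(h)f)(r):=W(r,r-h)f(r-h)
\]
on $\calX:=\C_0(\RR;X)$, with the supremum norm. We write $\calG$ for the generator. A \textbf{core} for $\calG$ is a subspace of $D(\calG)$ that is dense for the graph norm; in particular, it is dense in $\calX$.

As in \cite{BCFN}, we associate with \eqref{NCP} the operator
\[
\calC f:=-f'+A(\cdot)f+B(\cdot)f .
\]
Its domain consists of all $f\in\C^1(\RR;X)$ such that $f(r)\in D(A(r))\cap D(B(r))$ for every $r$, and $f$, $f'$, $A(\cdot)f$, $B(\cdot)f$ belong to $\calX$.

\section{The product formula}\label{sec:product}

\begin{assumption}\label{ass}
Let $W$ be an evolution family, and suppose the following.
\begin{enumerate}[a)]
\item \textbf{(Well-posedness)} The generator $\calG$ has a core $\calD\subseteq D(\calC)$ on which it agrees with $\calC$.
\item \textbf{(Stability)} All $A(r)$ and $B(r)$ generate $C_0$-semigroups, and there are $M\ge1$ and $\omega\in\RR$ such that
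\[
\|\ee^{hA(r)}\|,\ \|\ee^{hB(r)}\|\le M\ee^{\omega h},\qquad \|P_n(t,s)\|\le M\ee^{\omega(t-s)}
\]
for all $h\ge0$, $r\in\RR$, $s\le t$ and $n\in\NN$.
\end{enumerate}
\end{assumption}

In the setting of \cite{BCFN} one has $\calG=\overline{\calC}$, so a) holds with $\calD=D(\calC)$. Condition b) is Assumption 2.1\,b) of that paper, with the endpoints renamed. Its Assumption 2.1\,c), the strong continuity of the resolvents of $A(r)$ and $B(r)$ in $r$, is not needed. Hence the following result contains \cite[Theorem 2.2]{BCFN}.

\begin{theorem}\label{thm:main}
If Assumption \ref{ass} holds, then for every $x\in X$
\[
\lim_{n\to\infty}P_n(t,s)x=W(t,s)x,
\]
uniformly on compact subsets of $\{(t,s):s\le t\}$.
\end{theorem}

\begin{proof}
Fix $x$ and such a compact set $Z$. Choose $T\ge1$ with $t-s\le T$ on $Z$. Then $K:=M\ee^{|\omega|T}$ bounds all operators in b) over time spans of length at most $T$.

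\smallskip\noindent\emph{Step 1: Consistency.}
For $f\in\calD$ and $0\le\tau\le T$ we have $\|\ee^{\tau A(r)}f(r)-f(r)\|\le K\tau\|A(\cdot)f\|_\infty$. Since $\calD$ is dense in $\calX$, it follows that
\begin{equation}\label{eq:unif}
\lim_{\tau\downarrow0}\,\sup_{r\in\RR}\|\ee^{\tau A(r)}g(r)-g(r)\|=0\qquad\text{for all }g\in\calX,
\end{equation}
and likewise for $B$. For $f\in\calD$, the difference $F_h(r)f(r)-f(r+h)$ equals
\[
\int_0^h\Bigl[\ee^{hB(r)}\ee^{\tau A(r)}A(r)f(r)+\ee^{\tau B(r)}B(r)f(r)-f'(r+\tau)\Bigr]\dd\tau .
\]
By \eqref{eq:unif} and the uniform continuity of $f'$, the integrand tends to $(\calC f)(r)=(\calG f)(r)$ as $h\downarrow0$, uniformly in $r\in\RR$ and $\tau\in[0,h]$. Thus, for all $r$,
\begin{equation}\label{eq:cons}
\|F_h(r)f(r)-f(r+h)\|\le h\bigl(\|(\calG f)(r)\|+\eta_f(h)\bigr),\qquad\text{where }\lim_{h\downarrow0}\eta_f(h)=0.
\end{equation}

\smallskip\noindent\emph{Step 2: Telescoping.}
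Let $(t,s)\in Z$ with $s<t$; for $s=t$ the error is zero. With $h=(t-s)/n$, $t_p=s+ph$ and $P_0:=I$, we have
\[
P_n(t,s)f(s)-f(t)=\sum_{p=0}^{n-1}P_{n-1-p}(t,t_{p+1})\bigl[F_h(t_p)f(t_p)-f(t_{p+1})\bigr].
\]
Stability, \eqref{eq:cons} and the triangle inequality give, for every $f\in\calD$,
\begin{equation}\label{eq:error}
\|P_n(t,s)x-W(t,s)x\|\le KT\bigl(E_f(t,s)+\eta_f(h)\bigr),
\end{equation}
where
\[
E_f(t,s):=\|f(s)-x\|+\|f(t)-W(t,s)x\|+\max_{s\le r\le t}\|(\calG f)(r)\| .
\]
This quantity is defined for all $f\in D(\calG)$. It is continuous in $(t,s)$, and continuous in $f$ for the graph norm.

\smallskip\noindent\emph{Step 3: The choice of $f$.}
Let $\eps>0$ and $(t,s)\in Z$. For $a<s$ put $u(r):=W(r,a)x$ if $r\ge a$, and $u(r):=0$ otherwise. Take a scalar function $\varphi\in\C_c^1(a,\infty)$ equal to $1$ near $[s,t]$, and set $g:=\varphi u\in\calX$. Then
\begin{equation}\label{eq:orbit}
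\calW(h)g=\varphi(\cdot-h)\,u,\qquad\text{hence}\qquad g\in D(\calG)\quad\text{and}\quad\calG g=-\varphi'u .
\end{equation}
So $\calG g$ vanishes on $[s,t]$, and
\[
E_g(t,s)=\|W(s,a)x-x\|+\|W(t,a)x-W(t,s)x\|<\eps
\]
if $a$ is close to $s$. As $\calD$ is a core, $E_f(t,s)<\eps$ for some $f\in\calD$, and this inequality persists in a neighborhood of $(t,s)$. Finitely many such neighborhoods cover $Z$. Applying \eqref{eq:error} to the corresponding finitely many $f$, and noting that $h\le T/n$, we obtain
\[
\limsup_{n\to\infty}\,\sup_{(t,s)\in Z}\|P_n(t,s)x-W(t,s)x\|\le KT\eps .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:classical}
Classical well-posedness of \eqref{NCP}, in the sense of \cite[Definition 1.4]{BCFN}, provides an evolution family $W$ and dense subspaces $Y_a\subseteq X$ such that $u=W(\cdot,a)y$ is a $\C^1$-solution on $[a,\infty)$ for $y\in Y_a$. If $A(\cdot)u$ is continuous for all these solutions, then Assumption \ref{ass}\,a) follows. This is the case, for instance, if the $B(r)$ are bounded and strongly continuous in $r$.

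Indeed, let $\calD$ be the span of the functions $\varphi u$ with $u$ as above and $\varphi\in\C_c^1(a,\infty)$. They lie in $D(\calC)$, and $\calC(\varphi u)=-\varphi'u$. By \eqref{eq:orbit}, $\calG=\calC$ on $\calD$, and $\calD$ is invariant under $\calW$. Given $f\in\calX$, $\eps>0$ and $r_0\in\RR$, choose $a<r_0$ close to $r_0$ and then $y\in Y_a$ close to $f(r_0)$, so that $\|u-f\|<\eps$ near $r_0$. A partition of unity now shows that $\calD$ is dense in $\calX$. A dense invariant subspace of $D(\calG)$ is a core \cite[Proposition II.1.7]{EN}.
\end{remark}

\begin{remark}
Dropping the continuity of the resolvents does enlarge the scope of the theorem. On $\mathrm{L}^2(0,1)$ let $B(r)=-\partial^4$ with domain $\mathrm{H}^4\cap\mathrm{H}^2_0$. Let $A(r)$ be the Dirichlet Laplacian for rational $r$ and the Neumann Laplacian otherwise. All these operators generate contraction semigroups, and their sum is the fixed non-positive self-adjoint operator $\partial^2-\partial^4$ on $\mathrm{H}^4\cap\mathrm{H}^2_0$. Classical solutions are continuous in $\mathrm{H}^4$, so Remark \ref{rem:classical} and Theorem \ref{thm:main} apply. Yet the resolvent of $A(r)$ is nowhere strongly continuous in $r$.
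\end{remark}

\section{Generalizations}\label{sec:general}

Steps 2 and 3 use the scheme only through the bound on $P_n$ and the estimate \eqref{eq:cons}. We can therefore treat the splittings of \cite[Theorems 3.2 and 4.1]{BCFN} together. In (iii), well-posedness of the two sub-problems is again expressed through generators.

\begin{theorem}
Let Assumption \ref{ass}\,a) hold, and define $P_n$ by \eqref{eq:P} with one of the following choices of $F_h(r)$:
\begin{enumerate}[\upshape(i)]
\item $\ee^{\frac h2A(r)}\ee^{hB(r)}\ee^{\frac h2A(r)}$,
\item $\Theta\,\ee^{hB(r)}\ee^{hA(r)}+(1-\Theta)\,\ee^{hA(r)}\ee^{hB(r)}$ with $\Theta\in[0,1]$,
\item $V(r+h,r)U(r+h,r)$.
\end{enumerate}
In {\upshape(i)} and {\upshape(ii)}, let the semigroups be bounded as in Assumption \ref{ass}\,b). In {\upshape(iii)}, let $U$ and $V$ be evolution families whose evolution semigroups $\calU$ and $\calV$ have generators given on $\calD$ by $-f'+A(\cdot)f$ and $-f'+B(\cdot)f$. If $\|P_n(t,s)\|\le M\ee^{\omega(t-s)}$ for all $n$ and $s\le t$, then the conclusion of Theorem \ref{thm:main} holds.
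\end{theorem}

\begin{proof}
Say that operators $S_h(r)$, uniformly bounded for $r\in\RR$ and $0<h\le1$, have derivative $L:\calD\to\calX$ if
\[
\lim_{h\downarrow0}\tfrac1h\bigl(S_h(r)f(r)-f(r)\bigr)=(Lf)(r)\qquad\text{uniformly in $r$, for each }f\in\calD .
\]
By density, $S_h(r)g(r)\to g(r)$ uniformly for every $g\in\calX$. Hence the identity $S\widetilde S-I=S(\widetilde S-I)+(S-I)$ shows that derivatives add under composition. They also respect convex combinations.

By \eqref{eq:unif}, $\ee^{\theta hA(r)}$ has derivative $\theta A(\cdot)$ for $\theta>0$. Since
\[
U(r+h,r)f(r)-f(r)=(\calU(h)f-f)(r+h)+f(r+h)-f(r),
\]
the family $U(r+h,r)$ has derivative $A(\cdot)$. The same applies to $B$ and $V$. In each case $F_h(r)$ thus has derivative $A(\cdot)+B(\cdot)$. As $\frac1h(f(r+h)-f(r))\to f'(r)$ uniformly, this gives \eqref{eq:cons}, and Steps 2 and 3 apply unchanged.
\end{proof}

\section{An example concerning well-posedness}\label{sec:example}

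Along a classical solution the sum $A(\cdot)u+B(\cdot)u$ is continuous, but its two terms need not be. We show that this can destroy convergence. The coefficients below are concentrated near the grid points; Neidhardt, Stephan and Zagrebnov \cite{NSZ} use a similar device to disprove convergence in operator norm.

\begin{proposition}\label{prop:example}
There are generators $A(r)$, $B(r)$ on a Hilbert space, all with the same domain, such that
\begin{enumerate}[\upshape(i)]
\item $A(r)+B(r)$ is skew-adjoint and independent of $r$,
\item $\|\ee^{hA(r)}\|,\ \|\ee^{hB(r)}\|\le\ee^h$ for $h\ge0$,
\item $R(\lambda,A(r))$ and $R(\lambda,B(r))$ are norm continuous in $r$ for $\lambda>1$,
\end{enumerate}
but the sequential splitting $P_n(1,0)x$ does not converge to $W(1,0)x$ for some $x$. Here $W$ is the evolution family given by the unitary group from {\upshape(i)}.
\end{proposition}

\begin{proof}
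We first construct integers $1\le n_1<n_2<\cdots$ and continuous functions $\phi_k:\RR\to[0,1]$ with pairwise disjoint supports such that
\begin{equation}\label{eq:half}
\sum_{p=0}^{n_k-1}\phi_k(p/n_k)\ge n_k/2 .
\end{equation}
The support of $\phi_k$ will be a finite union of closed intervals of total length at most $2^{-k-2}$. Suppose the supports chosen before step $k$ consist of $m$ intervals. Their total length is less than $1/4$, so they contain at most $n/4+m$ points of $\frac1n\mathbb Z$. Take $n_k\ge4m$ larger than its predecessors. At least half of the points $p/n_k$, $0\le p<n_k$, then lie outside these intervals. Let $\phi_k$ consist of sufficiently narrow tents of height $1$ at those points.

On $\ell^2$ let $\Lambda:=\operatorname{diag}(\ii\pi n_k)$, with its maximal domain, and put $q(r):=(\phi_k(r))_{k}$. The supports being disjoint, $\|q(r)\|\le1$. On $X:=\CC\oplus\ell^2$ define
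\[
A(r):=\begin{pmatrix}0&0\\ q(r)&\Lambda\end{pmatrix},\qquad
B(r):=\begin{pmatrix}0&0\\ -q(r)&\Lambda\end{pmatrix},
\]
with domain $\CC\oplus D(\Lambda)$. Their sum is $0\oplus2\Lambda$, which gives (i). Each differs from the skew-adjoint operator $0\oplus\Lambda$ by an operator of norm at most $1$, which gives (ii). The resolvents depend on $r$ only through their lower left entries $\pm\lambda^{-1}R(\lambda,\Lambda)q(r)$. The series
\[
R(\lambda,\Lambda)q(r)=\sum_k\frac{\phi_k(r)}{\lambda-\ii\pi n_k}\,e_k,
\]
with $e_k$ the unit vectors, converges in $\ell^2$ uniformly in $r$. This gives (iii).

By variation of constants,
\[
\ee^{hA(r)}=\begin{pmatrix}1&0\\ \Lambda^{-1}(\ee^{h\Lambda}-I)q(r)&\ee^{h\Lambda}\end{pmatrix},
\]
and the same holds for $B(r)$ with $-q(r)$. Therefore
\[
F_h(r)=\begin{pmatrix}1&0\\ \Lambda^{-1}(\ee^{h\Lambda}-I)^2q(r)&\ee^{2h\Lambda}\end{pmatrix}.
\]
For $h=1/n_k$ the operator $\ee^{h\Lambda}$ multiplies the $k$-th coordinate by $-1$. Starting from $x=\binom10$, the step $F_h(r)$ thus adds $4\phi_k(r)/(\ii\pi n_k)$ to the $k$-th coordinate in $\ell^2$. On the other hand, $W(1,0)x=x$. By \eqref{eq:half},
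\[
\|P_{n_k}(1,0)x-W(1,0)x\|\ge\frac{4}{\pi n_k}\sum_{p=0}^{n_k-1}\phi_k(p/n_k)\ge\frac2\pi\qquad\text{for all }k.\qedhere
\]
\end{proof}

\begin{remark}
By (i) the problem \eqref{NCP} is classically well-posed, and by (ii) the splitting is stable with $M=1$ and $\omega=2$. So the example has all three properties listed in \cite[Assumption 2.1]{BCFN} when well-posedness is understood in the classical sense alone. What fails, by Theorem \ref{thm:main}, is the identity $\calG=\overline\calC$. Applications with a bounded, strongly continuous $B(\cdot)$ are not affected, in view of Remark \ref{rem:classical}.
\end{remark}

\end{document}
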